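\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title[Decay of correlations for the canonical ensemble]{A short proof of the decay of correlations for the canonical ensemble of 1d-lattice systems}
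\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a chain of unbounded real spins with strong, quadratic, finite-range interaction, Kwon and Menz proved that the canonical ensemble (ce) and the grand canonical ensemble (gce) have equivalent correlations, so that correlations in the ce decay exponentially up to a volume correction. We give a short proof, which needs no local central limit theorem and no Taylor expansion. After one conditioning, the Fourier representation of a correlation factorizes, and each factor is bounded by the Poincar\'e inequality of the gce or by an integration by parts. The volume correction comes out with the optimal order~$1/N$, and the supports of the observables are arbitrary. We also obtain the equivalence of observables and the uniqueness of the infinite-volume Gibbs measure of the ce. An elementary proof of the Poincar\'e inequality is included.
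\end{abstract}

\maketitle

\section{Introduction}

One-dimensional systems with short-range interaction are expected to have no phase transition: distant spins should be almost independent, and the equilibrium state in infinite volume should be unique. A conservation law complicates this picture, because it couples all spins regardless of their distance. The subject of this article is the size of that coupling.

We work with real spins~$x_i$ on a set~$\Lambda\subset\Z$ of~$N$ sites. The Hamiltonian~$H$ is a bounded perturbation, at each site, of a positive quadratic form of finite range (see Section~\ref{s_setting}). The grand canonical ensemble (gce) is
\[
\mu^\sigma(dx)=\frac1Z\exp\Big(\sigma\sum_{i\in\Lambda}x_i-H(x)\Big)dx ,
\]
and the canonical ensemble (ce)~$\mu_m$ is its conditional law given~$\frac1N\sum_i x_i=m$.

The gce is well understood: its correlations decay exponentially and it satisfies a uniform logarithmic Sobolev inequality~\cite{Zeg96,MN14}. For discrete spins, the comparison of the two ensembles through local limit theorems goes back to Dobrushin and Tirozzi~\cite{DT77}, and sharp bounds are due to Cancrini and Martinelli~\cite{CM00}. For the present model, Kwon and Menz~\cite{KM19} proved the equivalence of observables and of correlations, the latter with a volume correction of order~$N^{-1+\varepsilon}$, and derived a uniqueness theorem in infinite volume. Kwon, Lee and Menz~\cite{KLM19} reached the order~$N^{-1}$ for Lipschitz functions whose supports have size~$O(N^{1-\varepsilon})$. Both proofs rest on the local limit estimates of~\cite{KM18}. They expand a Fourier integrand to second, respectively third, order and estimate the resulting terms one by one, using moment bounds and the decay of correlations of the gce.

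We reprove the results of~\cite{KM19}, with~$\varepsilon=0$, by a much shorter argument. Let~$Y$ be the centered and normalized total spin under the gce, and let~$p$ be its density. For centered functions~$f$ and~$g$ the starting point is the usual formula
\[
\E_{\mu_m}[fg]=\frac{1}{2\pi p(0)}\int_\R\E_{\mu^\sigma}\big[fg\,e^{\ii\xi Y}\big]d\xi .
\]
Two observations replace the expansions. First, freeze all spins except those in a neighborhood of~$\supp f$, those in a neighborhood of~$\supp g$, and a positive fraction of isolated spins elsewhere. The integrand becomes a product. Up to exponentially small errors, each of the two neighborhoods contributes a factor of order~$|\xi|N^{-1/2}$, and the isolated spins make the product integrable in~$\xi$. Second, one needs only a lower bound on~$p(0)$, and not its asymptotics. This bound follows in a few lines from the upper bound on~$\Hess H$.

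The only input is the uniform Poincar\'e inequality of the gce. It is known and is also used in~\cite{KM19,KLM19}. We prove it in Appendix~\ref{s_appendix} from the Brascamp--Lieb inequality, so that no result on spin systems is taken on trust.

Several ingredients are borrowed. The Fourier formula, the enlargement of the supports, and the use of conditionally independent isolated spins all appear in~\cite{KM19}; see also~\cite{CM00,KM18}. The inequality between a characteristic function and the Fisher information in Lemma~\ref{l_ibp} is of the type proved by Zhang~\cite{Zha07}. That a uniform Poincar\'e inequality implies decay of correlations is well known, see e.g.~\cite{HM16}. Our proof of this fact imitates Widman's hole-filling device~\cite{Wid71}, and a one-step estimate of the same kind, for a Gaussian channel, is~\cite[Theorem~2.3]{CLY26}. The sources of the appendix are named there.

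Two matters are not settled by this article:
\begin{itemize}
\item For a single Lipschitz observable with small support, \cite{KLM19} improves the rate in the equivalence of observables to~$N^{-1}$. We recover the correlation bounds of~\cite{KLM19}, but not this improvement.
\item As in~\cite{KM19}, the existence of infinite-volume Gibbs measures of the ce is not addressed.
\end{itemize}

Section~\ref{s_setting} contains the model and the statements, and Section~\ref{s_aux} the auxiliary lemmas. The finite-volume theorems are proved in Section~\ref{s_proof}, and uniqueness in Section~\ref{s_unique}.

\section*{Conventions and Notation}

\begin{itemize}
\item A constant is \emph{uniform} if it depends only on the parameters~$R,\delta,\kappa$ of Section~\ref{s_setting}. In particular it does not depend on the volume, the fields, the boundary values, the mean spin or the observables.
\item The letters~$c,C$ stand for positive uniform constants that may vary between occurrences, and~$a\lesssim b$ means~$a\le Cb$.
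\item For~$U\subset\Lambda$ we put~$x^U=(x_i)_{i\in U}$ and~$S_U=\sum_{i\in U}x_i$. Moreover~$S=S_\Lambda$.
\item $\supp f$ is the set of sites on which~$f$ depends. Constant observables, for which all claims are trivial, are excluded.
\item $\mathcal L^{N-1}$ is the Hausdorff measure of dimension~$N-1$, and~$Z$ is a normalizing constant.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Let~$\Lambda\subset\Z$ be any finite set and~$N=|\Lambda|\ge1$. The Hamiltonian on~$\R^\Lambda$ is
\begin{equation}\label{e_H}
H(x)=\sum_{i\in\Lambda}\big(\psi_b(x_i)+s_ix_i\big)+\frac12\sum_{i,j\in\Lambda}M_{ij}x_ix_j .
\end{equation}
The hypotheses are those of~\cite{KM19}:
\begin{itemize}
\item $\kappa:=|\psi_b|_\infty+|\psi_b'|_\infty+|\psi_b''|_\infty$ is finite.
\item $M=(M_{ij})_{i,j\in\Z}$ is symmetric, $M_{ii}=1$, and~$M_{ij}=0$ whenever~$|i-j|>R$, where~$R\ge1$ is an integer.
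\item $\sum_{j\ne i}|M_{ij}|\le1-\delta$ for all~$i$, where~$\delta>0$.
\item The field~$s$ is arbitrary.
\end{itemize}
Boundary values~$y$ outside~$\Lambda$ are imposed by replacing~$s_i$ with~$s_i+\sum_{j\notin\Lambda}M_{ij}y_j$. (In~\cite{KM19} this sum carries a factor~$\frac12$, which affects nothing below.) As quadratic forms,
\begin{equation}\label{e_L}
\delta\Id\le M\le2\Id,\qquad \Hess H\le L\Id\quad\text{with }L:=2+\kappa .
\end{equation}

\begin{definition}
The gce is the probability measure~$\mu^\sigma=Z^{-1}e^{\sigma S-H}dx$ on~$\R^\Lambda$. The ce is the probability measure~$\mu_m=Z^{-1}e^{-H}d\mathcal L^{N-1}$ on the hyperplane~$\{S=Nm\}$. The parameters are always matched by~$\E_{\mu^\sigma}[S]=Nm$.
\end{definition}

The matching is a bijection between~$\sigma\in\R$ and~$m\in\R$, because $\frac{d}{d\sigma}\E_{\mu^\sigma}[S]=\var_{\mu^\sigma}(S)\ge N/L$ by Lemma~\ref{l_ibp} below.

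We write~$\|\cdot\|$ for the norm of~$L^2(\mu^\sigma)$. An \emph{observable} is a locally Lipschitz function~$f:\R^\Lambda\to\R$ with~$\|\nabla f\|<\infty$. We set~$\bar f=f-\E_{\mu^\sigma}[f]$.

\begin{theorem}[Equivalence of observables]\label{t_obs}
Every observable~$f$ satisfies
\[
\big|\E_{\mu_m}[f]-\E_{\mu^\sigma}[f]\big|\lesssim\|\nabla f\|\Big(\frac{|\supp f|}{N}\Big)^{1/2}.
\]
\end{theorem}

The next two statements are the main results.

\begin{theorem}[Equivalence of correlations]\label{t_equiv}
Let~$f,g$ be observables for which
\[
C_2(f,g):=\|\nabla(\bar f\bar g)\|+\|\nabla f\|\,\|\nabla g\|
\]
is finite. Then
\[
\big|\cov_{\mu_m}(f,g)-\cov_{\mu^\sigma}(f,g)\big|\lesssim C_2(f,g)\Big(\frac{|\supp f|+|\supp g|}{N}+e^{-c\dist(\supp f,\supp g)}\Big).
\]
\end{theorem}

\begin{theorem}[Decay of correlations of the ce]\label{t_decay}
For~$f,g$ as in Theorem~\ref{t_equiv},
\[
\big|\cov_{\mu_m}(f,g)\big|\lesssim C_2(f,g)\Big(\frac{|\supp f|+|\supp g|}{N}+e^{-c\dist(\supp f,\supp g)}\Big).
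\]
\end{theorem}

The three theorems are proved in Section~\ref{s_proof}.

\begin{remark}
The corresponding statements in~\cite[Section~2]{KM19} assume~$N\ge N_0$, lose a factor~$N^\varepsilon$ in the volume term, and have~$L^4(\mu^\sigma)$ norms in place of the~$L^2(\mu^\sigma)$ norms in~$C_2(f,g)$. They therefore follow from the ones above. So do the correlation bounds of~\cite{KLM19}, since the Poincar\'e inequality~\eqref{e_PI} gives~$C_2(f,g)\lesssim\|\nabla f\|_\infty\|\nabla g\|_\infty$.
\end{remark}

Taking two single spins, we get the following bound. The term~$1/N$ is attained when~$\psi_b=0$ and~$M=\Id$.

\begin{corollary}
For all~$i,j\in\Lambda$ one has $|\cov_{\mu_m}(x_i,x_j)|\lesssim N^{-1}+e^{-c|i-j|}$.
\end{corollary}

We now pass to infinite volume, with a fixed field~$s\in\R^\Z$. Write~$\mu_m^{\Lambda,y}$ for the ce on~$\Lambda$ with boundary values~$y$, and put~$m_\Lambda(x)=S_\Lambda/|\Lambda|$. The following notion is that of Georgii~\cite{Geo79}, together with a prescribed density.

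\begin{definition}\label{d_gibbs}
A probability measure~$\nu$ on~$\R^\Z$ is an infinite-volume Gibbs measure of the ce with mean spin~$m$ if
\begin{enumerate}
\item for each finite interval~$\Lambda$, the conditional law of~$x^\Lambda$ given~$x^{\Z\setminus\Lambda}$ and~$m_\Lambda(x)$ is~$\mu^{\Lambda,x}_{m_\Lambda(x)}$;
\item $m_\Lambda\to m$ in~$\nu$-probability along every sequence of intervals~$\Lambda\uparrow\Z$.
\end{enumerate}
\end{definition}

\begin{theorem}[Uniqueness of the infinite-volume Gibbs measure of the ce]\label{t_unique}
For each~$m\in\R$, at most one measure satisfies Definition~\ref{d_gibbs}.
\end{theorem}

The proof is in Section~\ref{s_unique}.

\begin{remark}
In~\cite{KM19} the conditional law of~$x^\Lambda$ given~$x^{\Z\setminus\Lambda}$ is required to be~$\mu_m^{\Lambda,x}$, with the same~$m$ for all finite~$\Lambda$. This implies~(1) and~(2). Hence Theorem~\ref{t_unique} contains the uniqueness theorem of~\cite{KM19}, without its hypothesis on the variances. Read literally, however, that requirement cannot be met: single sites force~$x_i=m$ almost surely, whereas the ce on two sites has no atoms. This is why we use the wider Definition~\ref{d_gibbs}. It is satisfied, for instance, by independent standard Gaussians shifted by~$m$ when~$\psi_b=0$, $s=0$ and~$M=\Id$.
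\end{remark}

\section{Auxiliary Lemmas}\label{s_aux}

\begin{convention}
Absorbing~$\sigma$ into~$s$ does not change the ce. We thus write the gce as $\mu=Z^{-1}e^{-H}dx$, and~$\E,\var,\cov$ refer to~$\mu$. For~$U\subset\Lambda$, the symbols~$\E_U,\var_U,\cov_U$ refer to the conditional law of~$x^U$ given the remaining spins. This law is a gce on~$U$ with a different field, so every uniform estimate applies to it. Finally,
\[
\nn=N^{-1/2}(1,\dots,1),\qquad Y=N^{-1/2}(S-Nm).
\]
Thus~$\E[Y]=0$, $\nabla Y=\nn$, and the ce lives on~$\{Y=0\}$.
\end{convention}

\begin{proposition}[Poincar\'e inequality for the gce]\label{p_PI}
There is a uniform constant~$P$ such that every locally Lipschitz function~$f$ satisfies
\begin{equation}\label{e_PI}
\var(f)\le P\,\|\nabla f\|^2 .
\end{equation}
\end{proposition}

This is a consequence of the logarithmic Sobolev inequality in~\cite[Theorem~1.6]{MN14}; a direct proof is in Appendix~\ref{s_appendix}. The first lemma derives from~\eqref{e_PI} all the mixing that we need. For~$A\subset\Lambda$ and integers~$k\ge0$ let
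\[
A_k=\{j\in\Lambda:\dist(j,A)\le kR\},\qquad\text{so that}\quad|A_k|\le(2kR+1)|A| .
\]

\begin{lemma}\label{l_mix}
There is a uniform~$\theta\in(0,1)$ such that for all~$f,g\in L^2(\mu)$, with~$A=\supp f$,
\begin{align}
\|\E_{A_k}\bar f\|&\le\theta^{k+1}\|\bar f\|,\label{e_mix1}\\
|\cov(f,g)|&\le\theta^{\dist(A,\supp g)/R}\,\|\bar f\|\,\|\bar g\| .\label{e_mix2}
\end{align}
Moreover, if~$h$ is a complex~$C^1$ function with~$|\partial_jh|\le1$ for all~$j$, then
\begin{equation}\label{e_mix3}
|\cov(f,h)|\lesssim|A|^{1/2}\|\bar f\| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_mix}]
By density we may take~$f$ bounded. Put~$f_{-1}=\bar f$ and~$f_k=\E_{A_k}\bar f=\E_{A_k}f_{k-1}$. Since the range is~$R$, the function~$f_{k-1}$ depends only on the spins in~$A_k$. Therefore, for a unit vector~$v$ vanishing on~$A_k$,
\[
\partial_vf_k=-\cov_{A_k}(f_{k-1},\,Mv\cdot x).
\]
By~\eqref{e_PI} and~\eqref{e_L} we have~$\var_{A_k}(Mv\cdot x)\le4P$. Hence~$|\nabla f_k|^2\le4P\var_{A_k}(f_{k-1})$, and a second use of~\eqref{e_PI} gives
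\[
\|f_k\|^2\le4P^2\,\E\big[\var_{A_k}(f_{k-1})\big]=4P^2\big(\|f_{k-1}\|^2-\|f_k\|^2\big).
\]
This proves~\eqref{e_mix1} with~$\theta^2=4P^2/(1+4P^2)$. For~\eqref{e_mix2}, note that~$\cov(f,g)=\E[f_k\bar g]$, where~$k\ge-1$ is the largest integer with~$kR<\dist(A,\supp g)$. For~\eqref{e_mix3}, write~$\bar f=\sum_{k\ge0}(f_{k-1}-f_k)$ and use~$\var_{A_k}(h)\le P|A_k|$:
\[
|\cov(f,h)|=\Big|\sum_{k\ge0}\E\big[\cov_{A_k}(f_{k-1},h)\big]\Big|\le\sum_{k\ge0}\theta^k\|\bar f\|\big(P(2kR+1)|A|\big)^{1/2}.\qedhere
\]
\end{proof}

The second lemma collects consequences of the upper bound on~$\Hess H$.

\begin{lemma}\label{l_ibp}
For all~$j\in\Lambda$ and~$\xi\in\R$,
\[
\|\partial_\nn H\|^2\le L,\qquad\var(S)\ge\frac NL,\qquad\big|\E[e^{\ii\xi x_j}]\big|^2\le\frac1{1+\xi^2/L}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_ibp}]
For a unit vector~$v$ and a Lipschitz function~$F$, integration by parts gives~$\E[\partial_vF]=\E[(F-\E[F])\,\partial_vH]$. The choice~$F=\partial_vH$, which has mean zero, yields~$\|\partial_vH\|^2\le L$. Consequently~$|\E[\partial_vF]|^2\le L\var(F)$. With~$F=S$ and~$v=\nn$ this is the second claim. With~$F=e^{\ii\xi x_j}$ and~$v$ the~$j$-th coordinate vector, it reads~$\xi^2|\E[F]|^2\le L(1-|\E[F]|^2)$, which is the third.
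\end{proof}

The last lemma takes the place of the local central limit theorem.

\begin{lemma}\label{l_density}
The density~$p(t)=Z^{-1}\int_{\{Y=t\}}e^{-H}d\mathcal L^{N-1}$ of~$Y$ satisfies~$p(0)\gtrsim1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_density}]
By~\eqref{e_L} we have~$H(x-t\nn)+H(x+t\nn)\le2H(x)+Lt^2$. Integrating~$e^{-H(x)}$ over~$\{Y=t\}$ and using the Cauchy--Schwarz inequality, we get
\[
p(t)^2\le e^{Lt^2}p(0)\,p(2t).
\]
Let~$a=\sqrt{2P}$. Since~$\E[Y]=0$ and~$\var(Y)\le P$, the event~$|Y|\le a$ has probability at least~$\frac12$. Thus
\[
\frac14\le\Big(\int_{-a}^ap\,dt\Big)^2\le2a\int_{-a}^ap^2\,dt\le2a\,e^{La^2}p(0)\int_\R p(2t)\,dt=a\,e^{La^2}p(0).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t_obs}, Theorem~\ref{t_equiv} and Theorem~\ref{t_decay}}\label{s_proof}

In this section~$f$ and~$g$ are observables with~$\E[f]=\E[g]=0$, which is no loss of generality. We abbreviate~$A=\supp f$, $B=\supp g$ and~$d=\dist(A,B)$. The first of the next two propositions is the core estimate. The second serves only when the supports are very large or very close, where no decay has to be shown.

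\begin{proposition}\label{p_core}
If~$N\ge16R|A|$, then
\begin{equation}\label{e_core1}
\big|\E_{\mu_m}[f]\big|\lesssim\|f\|\Big(\frac{|A|}N\Big)^{1/2}.
\end{equation}
If~$N\ge16R(|A|+|B|)$ and~$d\ge8R$, then
\begin{equation}\label{e_core2}
\big|\E_{\mu_m}[fg]\big|\lesssim\|f\|\,\|g\|\Big(\frac{|A|+|B|}N+e^{-cd}\Big).
\end{equation}
\end{proposition}

\begin{proposition}\label{p_trace}
Every observable~$F$ satisfies $\E_{\mu_m}[|F|]\lesssim\|F\|+\|\nabla F\|$.
\end{proposition}

We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{t_obs}]
By~\eqref{e_PI} we have~$\|f\|\lesssim\|\nabla f\|$. If~$N\ge16R|A|$, apply~\eqref{e_core1}. Otherwise~$|A|/N\gtrsim1$, and Proposition~\ref{p_trace} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_equiv} and Theorem~\ref{t_decay}]
Put~$\eta=(|A|+|B|)/N+e^{-cd}$. By Theorem~\ref{t_obs}, \eqref{e_mix2} and~\eqref{e_PI}, both~$|\E_{\mu_m}[f]\,\E_{\mu_m}[g]|$ and~$|\cov(f,g)|$ are~$\lesssim\|\nabla f\|\|\nabla g\|\,\eta$. So both theorems follow from
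\[
\big|\E_{\mu_m}[fg]\big|\lesssim C_2(f,g)\,\eta .
\]
Under the hypotheses of~\eqref{e_core2}, this is a consequence of~\eqref{e_core2} and~\eqref{e_PI}. If one of them fails, then~$\eta\gtrsim1$. In that case we use Proposition~\ref{p_trace} for~$F=fg$, noting that~\eqref{e_PI} gives
\[
\|fg\|\le\var(fg)^{1/2}+\|f\|\,\|g\|\lesssim C_2(f,g).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p_core}}
We begin with~\eqref{e_core2}.

\medskip\noindent\textbf{Step 1.} Choice of the blocks.
Let
\[
D=\min\Big\{d,\ \frac{N}{2(|A|+|B|)}\Big\}\ge8R,
\]
and let~$\ell$ be the largest integer with~$(2\ell+3)R\le D$. Then
\[
\theta^\ell\lesssim e^{-cD},\qquad\dist(A_\ell,B_\ell)>R,\qquad|A_{\ell+1}\cup B_{\ell+1}|\le N/2 .
\]
Among the sites of~$\Lambda$ outside~$A_{\ell+1}\cup B_{\ell+1}$, let~$I$ be a largest residue class modulo~$R+1$. Then~$|I|\ge N/(4R)\ge4$. The blocks~$A_\ell$, $B_\ell$ and~$\{j\}$, $j\in I$, have mutual distances greater than~$R$. Given the spins outside their union~$U$, they are therefore independent.

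\medskip\noindent\textbf{Step 2.} Factorization.
With~$\zeta=\xi/\sqrt N$, this independence gives
\begin{equation}\label{e_factor}
\big|\E_U[fg\,e^{\ii\xi Y}]\big|=\big|\E_{A_\ell}[fe^{\ii\zeta S_{A_\ell}}]\big|\cdot\big|\E_{B_\ell}[ge^{\ii\zeta S_{B_\ell}}]\big|\cdot\prod_{j\in I}\big|\E_{\{j\}}[e^{\ii\zeta x_j}]\big| .
\end{equation}
By Lemma~\ref{l_ibp} and Bernoulli's inequality, the product over~$I$ is at most
\[
\Big(1+\frac{\xi^2}{LN}\Big)^{-|I|/2}\le\Big(1+\frac{|I|\,\xi^2}{4LN}\Big)^{-2}\le(1+c\xi^2)^{-2}.
\]
By~\eqref{e_mix3}, applied to the conditional measure on~$A_\ell$, the first factor is at most
\[
|\E_{A_\ell}f|+\big|\cov_{A_\ell}(f,e^{\ii\zeta S_{A_\ell}})\big|\le|\E_{A_\ell}f|+C|\zeta|\,|A|^{1/2}\big(\E_{A_\ell}[f^2]\big)^{1/2}.
\]
By~\eqref{e_mix1}, its~$L^2(\mu)$ norm is thus~$\lesssim(1+|\xi|)\,\alpha\,\|f\|$, where~$\alpha:=\theta^\ell+(|A|/N)^{1/2}$. The same holds for the second factor, with~$g$ and~$\beta:=\theta^\ell+(|B|/N)^{1/2}$. Taking the expectation of~\eqref{e_factor} and using the Cauchy--Schwarz inequality, we arrive at
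\begin{equation}\label{e_fourier}
\big|\E[fg\,e^{\ii\xi Y}]\big|\lesssim\alpha\beta\,\|f\|\,\|g\|\,\frac{(1+|\xi|)^2}{(1+c\xi^2)^2}\qquad\text{for all }\xi\in\R .
\end{equation}

\medskip\noindent\textbf{Step 3.} Fourier inversion.
The left side of~\eqref{e_fourier} is the modulus of the Fourier transform of the integrable function
\[
q(t)=Z^{-1}\int_{\{Y=t\}}fg\,e^{-H}d\mathcal L^{N-1},\qquad q(0)=p(0)\,\E_{\mu_m}[fg].
\]
This function is continuous. Indeed, fix~$j\in I$. Since~$fg$ does not depend on~$x_j$, we have $q(t)=\sqrt N\,\E[fg\,\rho(Nm+t\sqrt N-S_{\Lambda\setminus\{j\}})]$. Here~$\rho$ is the conditional density of~$x_j$ given the other spins, which is continuous and bounded by~$e^{2\kappa}$. The bound~\eqref{e_fourier} is integrable in~$\xi$, so Fourier inversion and Lemma~\ref{l_density} yield
\[
\big|\E_{\mu_m}[fg]\big|\lesssim\alpha\beta\,\|f\|\,\|g\| .
\]
Finally~$\alpha\beta\lesssim e^{-cD}+(|A|+|B|)/N$ and~$e^{-cD}\lesssim e^{-cd}+(|A|+|B|)/N$. This proves~\eqref{e_core2}.

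For~\eqref{e_core1}, take~$D=N/(2|A|)$ and omit~$g$ and~$B$ from the three steps. The result is~$|\E_{\mu_m}[f]|\lesssim\alpha\|f\|$, and now~$\theta^\ell\lesssim e^{-cD}\lesssim(|A|/N)^{1/2}$.\qed

\subsection{Proof of Proposition~\ref{p_trace}}
The function~$Fe^{-H}$ is integrable on almost every line parallel to~$\nn$. On such a line its modulus is everywhere at most the integral of~$|\partial_\nn(Fe^{-H})|$ along the line. Integrating over the hyperplane~$\{Y=0\}$, we obtain
\[
p(0)\,\E_{\mu_m}[|F|]\le\E[|\partial_\nn F|]+\E[|F\,\partial_\nn H|]\le\|\nabla F\|+\sqrt L\,\|F\| ,
\]
by Lemma~\ref{l_ibp}. Lemma~\ref{l_density} completes the proof.\qed

\section{Proof of Theorem~\ref{t_unique}}\label{s_unique}

Fix a bounded Lipschitz function~$f$ of finitely many spins, and let~$C_f$ denote constants that may also depend on~$f$. For~$\Lambda=\{-r,\dots,r\}$ put
\[
G_r(m',y)=\E_{\mu^{\Lambda,y}_{m'}}[f],\qquad|y|_r=\sum_{r<|j|\le r+R}|y_j| .
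\]

\begin{lemma}\label{l_boundary}
If~$r$ is large, depending only on~$\supp f$ and~$R$, then for all~$m,m'$ and~$y$,
\[
|G_r(m',y)-G_r(m,0)|\le C_f\Big(r^{-1/2}+|m'-m|+\frac{|y|_r}r\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_unique}]
Let~$\nu$ satisfy Definition~\ref{d_gibbs}. By~(1) we have~$\E_\nu[f]=\E_\nu[G_r(m_\Lambda(x),x)]$. By~(2), for each fixed~$k\ge1$,
\[
\frac{x_{r+k}}{2r}=\frac{S_{[-r,r+k]}}{2r}-\frac{S_{[-r,r+k-1]}}{2r}\longrightarrow m-m=0
\]
in probability as~$r\to\infty$, and likewise for~$x_{-r-k}$. Lemma~\ref{l_boundary} now shows that $G_r(m_\Lambda(x),x)-G_r(m,0)\to0$ in probability. As~$|G_r|\le|f|_\infty$, it follows that
\[
\E_\nu[f]=\lim_{r\to\infty}G_r(m,0).
\]
The right side does not involve~$\nu$, and the functions~$f$ determine~$\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_boundary}]
Let~$\sigma$ and~$\sigma+\Delta$ be the fields matched to~$(m,0)$ and to~$(m',y)$. For~$t\in[0,1]$, let the index~$t$ refer to the gce with field~$\sigma+t\Delta$ and boundary values~$ty$. By Theorem~\ref{t_obs}, it is enough to estimate~$\E_{t=1}[f]-\E_{t=0}[f]$. With~$W=\sum_{i\in\Lambda,\,j\notin\Lambda}M_{ij}x_iy_j$ we have
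\begin{equation}\label{e_interp}
\frac d{dt}\E_t[F]=\Delta\cov_t(F,S)-\cov_t(F,W).
\end{equation}
The function~$W$ depends on at most~$2R$ spins next to the boundary, and~$\var_t(W)\le P|y|_r^2$. Hence Lemma~\ref{l_mix} gives
\[
|\cov_t(S,W)|\lesssim|y|_r,\qquad|\cov_t(f,S)|\le C_f,\qquad|\cov_t(f,W)|\le C_fe^{-cr}|y|_r .
\]
Integrate~\eqref{e_interp} over~$[0,1]$ for~$F=S$. The left side gives~$N(m'-m)$, and~$\var_t(S)\ge N/L$. So~$|\Delta|\lesssim|m'-m|+|y|_r/N$. Integrating~\eqref{e_interp} for~$F=f$ then proves the claim.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{p_PI}}\label{s_appendix}

We use the Brascamp--Lieb inequality~\cite{BL76} in the following form: if~$e^{-\Phi}$ is a probability density and~$\Phi-\frac\lambda2|x|^2$ is convex for some~$\lambda>0$, then~$e^{-\Phi}dx$ satisfies~\eqref{e_PI} with constant~$1/\lambda$.

For~$t\ge0$ let~$\mu_{t,s}$ be the gce with field~$s$ and with~$M$ replaced by~$Q=M+t\Id$. We first bound its covariance matrix by doubling the variables, as in~\cite{Zeg96,MN14}, and by the familiar~$\tanh$ formula for the Ising chain. We then reduce to the convex case by adding Gaussian noise. That step is the decomposition of Bauerschmidt and Bodineau~\cite{BB19}, and its iteration is a discrete form of Eldan's stochastic localization~\cite{Eld13,CE22}.

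\begin{lemma}\label{l_chi}
There is a uniform~$\chi$ such that~$\var_{\mu_{t,s}}(v\cdot x)\le\chi|v|^2$ for all~$t\ge0$, $s$ and~$v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_chi}]
Let~$x,x'$ be independent samples of~$\mu_{t,s}$, and let~$z=x-x'$.

\medskip\noindent\textbf{Step 1.} Exponential moments.
For~$a\in\R^\Lambda$ and~$w=Q^{-1}a$, diagonal dominance gives~$|w|_1\le|a|_1/\delta$. The substitution~$x\mapsto x+w$ shows that
\[
\E[e^{a\cdot x}]\le\exp\big(\tfrac12a\cdot w-s\cdot w+\kappa|w|_1\big).
\]
Multiplying by the same bound for~$-a$ removes the field: $\E[e^{a\cdot z}]\le\exp(a\cdot w+2\kappa|w|_1)$. For~$J\subset\Lambda$, sum this over all~$a$ with entries~$\pm1$ on~$J$ and~$0$ elsewhere. We get
\begin{equation}\label{e_expmom}
\E\Big[\exp\sum_{u\in J}|z_u|\Big]\le e^{C_0|J|},\qquad C_0=\ln2+\frac{1+2\kappa}\delta .
\end{equation}

\medskip\noindent\textbf{Step 2.} Exchanging the samples.
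Fix~$i\le j$ in~$\Lambda$ and put~$n=\lfloor(j-i)/R\rfloor$. For~$1\le k\le n$ let~$r_k=i+(k-1)R$, let~$T_k$ exchange~$x_u$ and~$x'_u$ for all~$u>r_k$, and let
\[
b_k=-\frac12\sum_{u\le r_k<u'}M_{uu'}z_uz_{u'} .
\]
The joint density of~$(x,x')$ is~$e^{b_k}$ times a~$T_k$-invariant function, and~$T_k$ reverses the sign of~$b_k$. Because~$e^b(1-\tanh b)=1/\cosh b$ is even, any integrable~$F$ with~$F\circ T_k=-F$ satisfies~$\E[F]=\E[F\tanh b_k]$. Now~$T_k$ reverses the sign of~$z_iz_j$. It leaves~$b_l$ unchanged for~$l\ne k$, since no bond crosses two of the cuts~$r_k$. Using~$k=1,\dots,n$ in turn, we find
\[
2\cov(x_i,x_j)=\E[z_iz_j]=\E\Big[z_iz_j\prod_{k=1}^n\tanh b_k\Big].
\]

\medskip\noindent\textbf{Step 3.} Conclusion.
Let~$V_k=\sum_{r_k-R<u\le r_k+R}|z_u|$, so that~$|b_k|\le V_k^2$. These sums involve at most~$2Rn$ sites, each at most twice. By~\eqref{e_expmom} and Markov's inequality, the event~$\sum_kV_k>C_1n$, where~$C_1=4RC_0+2$, has probability at most~$e^{-n}$. Outside it, at least half of the~$V_k$ are at most~$2C_1$. Hence
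\[
\E\Big[\prod_{k=1}^n\tanh^2b_k\Big]\le e^{-n}+\big(\tanh(4C_1^2)\big)^n .
\]
Also~$\E[z_i^2z_j^2]\lesssim1$ by~\eqref{e_expmom}. The Cauchy--Schwarz inequality gives~$|\cov(x_i,x_j)|\lesssim e^{-c|i-j|}$. The covariance matrix thus has uniformly bounded absolute row sums, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_PI}]
By truncation it suffices to treat bounded~$f$. Let~$P(t)\in(0,\infty]$ be the smallest constant for which~\eqref{e_PI} holds for all the measures~$\mu_{t,s}$, $s\in\R^\Lambda$. By the Brascamp--Lieb inequality, $P(t)\le1$ for~$t\ge\kappa+1$. It remains to show that
\begin{equation}\label{e_doubling}
P(t)\le2P(t+\tau),\qquad\tau:=\frac1{2\chi},
\end{equation}
since then~$P(0)\le2^{\lceil(\kappa+1)/\tau\rceil}$.

Let~$x\sim\mu_{t,s}$ and~$y=x+\tau^{-1/2}\gamma$, where~$\gamma$ is an independent standard Gaussian vector. Given~$y$, the law of~$x$ is~$\mu_{t+\tau,s-\tau y}$. Let~$e^{-\Phi}$ be the density of~$y$ and let~$h(y)=\E[f(x)\,|\,y]$. Differentiating under the integral sign and using Lemma~\ref{l_chi}, we get
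\[
\Hess\Phi=\tau\Id-\tau^2\cov(x,x\,|\,y)\ge\frac\tau2\Id,\qquad|\nabla h|^2=\tau^2|\cov(f,x\,|\,y)|^2\le\frac\tau2\var(f\,|\,y).
\]
The Brascamp--Lieb inequality for~$y$ yields~$\var(h(y))\le\E[\var(f\,|\,y)]$. Therefore
\[
\var(f)=\var(h(y))+\E[\var(f\,|\,y)]\le2\,\E[\var(f\,|\,y)]\le2P(t+\tau)\,\E[|\nabla f|^2],
\]
which is~\eqref{e_doubling}.
\end{proof}

\end{document}
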